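# Gravitational wave trapping by a regular Weyl ring of arbitrarily small compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether a regular, asymptotically flat Weyl background can trap gravitational waves, and how compact its source must be. First, we construct smooth static solutions of Einstein's equations sourced by a thin ring that obeys the dominant energy condition. Their compactness, redshift and stress-to-density ratio are arbitrarily small. Second, we prove that they trap waves. They have a stable light ring and scalar quasinormal modes with exponentially small damping. They also have stable helical photon orbits in vacuum, along which we solve the full linearized Einstein equations to any order in the inverse frequency. As a consequence, gravitational perturbations obey no polynomial local decay estimate, whatever matter model describes the ring. Light rings and long-lived waves therefore require no minimum compactness.

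## 1 Introduction

Since the first detection of gravitational waves (GWs) [1], ringdown signals have been used to ask whether dark massive bodies are black holes or horizonless exotic compact objects (ECOs) [2]. A characteristic feature of an ECO is wave trapping. Spherical stars smaller than their photon sphere carry slowly damped GW modes [3,4], and Keir proved that scalar waves on them decay at best logarithmically [5]. Light rings of horizonless axisymmetric objects generically come in pairs, one of which is stable under the null energy condition [6]. In spherical symmetry these are strong-field effects. A light ring outside the matter requires a radius of at most $3M$, and lower bounds on the compactness are also known for isotropic stars with interior light rings [7].

Weyl metrics offer a route beyond spherical symmetry. Capistrano, Chávez and León [8] proposed a Bessel-type Weyl solution as an ECO background and reported wave trapping in a numerical evolution of a scalar equation on a finite grid. That background is not globally asymptotically flat, and trapping was not proved. Moreover, a stable light ring cannot lie in vacuum [9,10]. Non-circular orbits escape this obstruction. Stable spiral null orbits exist around five-dimensional black rings [11], where scalar waves decay slowly [12]. For the linearized Einstein equations, quasimodes (approximate time-periodic solutions) have been constructed on Schwarzschild–anti-de Sitter space by separation of variables [13].

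In this paper we prove that for every $\delta>0$ there is a smooth, static, axisymmetric, asymptotically flat spacetime on $\mathbb R^4$, vacuum outside a solid torus, with the following properties.

1. The metric is uniformly within $\delta$ of the Minkowski metric. The ratio of mass to ring radius is below $\delta$, and all stresses are at most $\delta$ times the energy density.
2. There is a stable light ring. Scalar waves have exponentially long-lived quasinormal modes and decay at best logarithmically.
3. The linearized Einstein equations have quasimodes of arbitrary order that are supported in vacuum and are not pure gauge. They exclude every polynomial rate of local decay.

The mechanism is simple. A ring of unit radius and linear density $\mu$ attracts light travelling alongside it, at distance $d$, with acceleration $4\mu/d$. Following the ring requires acceleration $1$. A ring much thinner than $4\mu$ should therefore bind light, however small $\mu$ is. The guiding of light by massive filaments is an old idea [14], and circular photon orbits of singular rings are studied in [15]. To our knowledge, properties 1 and 2 have not been obtained together before. Nor do we know an earlier construction of GW quasimodes confined to the vacuum region of a four-dimensional asymptotically flat spacetime.

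Section 2 collects the field equations. Section 3 constructs the ring, and Section 4 finds its photon orbits. Section 5 treats scalar and gravitational waves, and Section 6 gives the final remarks. We set $G=c=1$.

## 2 Field equations and effective potential

We use the static axisymmetric metric

$$
ds^2=-e^{2\sigma}dt^2+e^{2(\lambda-\sigma)}(dr^2+dz^2)+W^2e^{-2\sigma}d\phi^2 ,\tag{1}
$$

and call its spatial part $\gamma$. Let $\nabla$ and $\Delta$ be the flat operators of the $(r,z)$ half-plane, and put $\zeta=r+iz$ and $\partial=\frac12(\partial_r-i\partial_z)$. Let $\rho,p_r,p_z,p_\phi,p_{rz}$ be the orthonormal components of the stress-energy tensor. Einstein's equations are

$$
\Delta W=8\pi We^{2(\lambda-\sigma)}(p_r+p_z),\tag{2}
$$
$$
\nabla\cdot(W\nabla\sigma)=4\pi We^{2(\lambda-\sigma)}(\rho+p_r+p_z+p_\phi),\tag{3}
$$
$$
\Delta\lambda+|\nabla\sigma|^2=8\pi e^{2(\lambda-\sigma)}p_\phi,\tag{4}
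$$
$$
2\partial W\,\partial\lambda-\partial^2W-2W(\partial\sigma)^2=2\pi We^{2(\lambda-\sigma)}(p_r-p_z-2ip_{rz}).\tag{5}
$$

In vacuum $W$ is harmonic and serves as Weyl's canonical radius. We keep it free in order to allow pressure inside the source.

For a null geodesic with unit angular momentum and energy $E$, the meridional momentum has squared Euclidean length $e^{2\lambda-4\sigma}(E^2-V)$, where

$$
V=e^{4\sigma}/W^2 .\tag{6}
$$

Its projection to the half-plane is therefore a geodesic of the Jacobi metric

$$
\mathsf J=e^{2\lambda-4\sigma}(E^2-V)(dr^2+dz^2).\tag{7}
$$

Light rings are the critical points of $V$, and the stable ones are its strict local minima. In vacuum, Eqs. (2) and (3) give $\nabla\cdot(W\nabla\log V)=0$. The maximum principle then excludes such minima, as found in [9].

This applies to the solution $W=r$, $\sigma=\alpha_0e^{-\sqrt Kz}J_0(\sqrt Kr)$ of [8]. It has no stable light ring, and its potential is unbounded as $z\to-\infty$. We replace it by a solution with a regular source.

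## 3 Ring solution

### 3.1 The potentials $W$ and $\sigma$

The ring has radius $1$, thickness $a$ and linear density $\mu$, where

$$
a=\varepsilon^4,\qquad \mu=\varepsilon^3,\qquad 0<\varepsilon\ll1 .
$$

Put $d=|\zeta-1|$ and $X=(\zeta-1)/a=xe^{i\vartheta}$. The matter will fill the tube $x\le1$. In Sections 3 and 4, constants are independent of $\varepsilon$. In formulas on a bounded range of $x$, the symbol $O(\varepsilon^n)$ denotes a smooth function of $X$ that is bounded, together with each $X$-derivative, by a constant times $\varepsilon^n$.

Fix a smooth nonincreasing profile $f(x)$ that is constant near $0$, positive for $x<1$ and zero for $x\ge1$, with $\int_0^1f\,x\,dx=1$. Define smooth radial functions $u$ and $j$ by

$$
u'(x)=\frac1x\int_0^xf(s)\,s\,ds,\qquad j'(x)=2x\int_x^\infty\frac{u'(s)^2}{s}\,ds ,
$$

normalized so that $u=j=\log x$ for $x\ge1$. Then $\Delta_Xu=f$ and $j''-j'/x=-2u'^2$. With $b=\Delta_Xj$, it follows that

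$$
\partial_X^2j+2(\partial_Xu)^2=0,\qquad b'=-4fu',\qquad 0\le b\le Cf .\tag{8}
$$

The last bound holds because $b$ vanishes for $x\ge 1$ and $f$ is nonincreasing. The equation for $b'$ is the hydrostatic equilibrium of a Newtonian cylinder.

We set

$$
W=r+4\mu^2\bigl(j(x)+\log a-\log|\zeta+1|\bigr).\tag{9}
$$

Then $\Delta W=4\mu^2a^{-2}b$. Outside the tube, $W=r+4\mu^2\log(|\zeta-1|/|\zeta+1|)$, which is odd in $r$ near the axis. Hence $B=W/r$ is a smooth function on $\mathbb R^3$. Since $\mu^2/a=\varepsilon^2$, we have

$$
|\nabla(W-r)|+|B-1|+|\nabla B|\le C\varepsilon^2 .
$$

Let $\sigma$ be the solution, vanishing at infinity, of

$$
\nabla\cdot(W\nabla\sigma)=2\mu a^{-2}fW.\tag{10}
$$

This is the equation $\operatorname{div}(B\operatorname{grad}\sigma)=2\mu a^{-2}fB$ on $\mathbb R^3$. Its Green function is bounded by a constant times the Newtonian kernel, the constant depending only on the upper and lower bounds of $B$ [16]. The solution is smooth, axisymmetric and even in $z$.

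To estimate it, put $\sigma_0=2\mu(u+\log a)$ and write $\sigma=\chi\sigma_0+v$. Here $\chi(d)$ is a fixed cutoff, equal to $1$ for $d\le1/4$ and to $0$ for $d\ge1/3$. Since $\Delta\sigma_0=2\mu a^{-2}f$, the function $\nabla\cdot(W\nabla v)$ is supported in $d\le1/3$ and bounded by $C\mu/(a+d)$. Its $L^{7/4}$ norm is at most $C\mu$, and its $L^4$ norm is at most $C\mu a^{-1/2}=C\varepsilon$.

The Green function bound, and then the interior $W^{2,4}$ estimate with Sobolev embedding, give

$$
|v|\le \frac{C\mu}{1+|\zeta|},\qquad |\nabla v|\le C\varepsilon .\tag{11}
$$

Thus $|\sigma|\le C\mu\log(1/a)$. Interior estimates also give $|\nabla\sigma|\le C\mu(1+|\zeta|)^{-2}$ for $d\ge1/4$.

On $x\le5$ we have

$$
\Delta_Xv+aW^{-1}\nabla W\cdot\nabla_Xv=-aW^{-1}\nabla W\cdot\nabla_X\sigma_0=\mu\,O(\varepsilon^4).
$$

By Eq. (11), the oscillation of $v$ there is at most $Ca\varepsilon=C\mu\varepsilon^2$. Schauder estimates and Eq. (9) now give, on $x\le4$ and for a constant $\sigma_c$,

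$$
\begin{gathered}
\sigma=\sigma_c+2\mu\bigl(u+O(\varepsilon^2)\bigr),\qquad W=1+O(\varepsilon^4),\\
2\partial W=1+O(\varepsilon^2),\qquad \partial^2W=4\mu^2a^{-2}\bigl(\partial_X^2j+O(\varepsilon^8)\bigr).
\end{gathered}\tag{12}
$$

### 3.2 The potential $\lambda$ and the energy conditions

In vacuum, Eq. (5) reads $\partial\lambda=A$, where

$$
A=\frac{\partial^2W+2W(\partial\sigma)^2}{2\partial W}.
$$

By the first identity in Eq. (8), the leading terms of the numerator cancel. Hence, on $x\le4$,

$$
aA=\mu^2a^{-1}O(\varepsilon^2)=\mu\,O(\varepsilon).\tag{13}
$$

Applying $\bar\partial$ to $2A\,\partial W$ and using Eq. (10), we obtain the exact identity

$$
\bar\partial A+|\partial\sigma|^2=\mathcal D,\qquad
\mathcal D=\frac{\frac14\partial\Delta W+2\mu a^{-2}fW\,\partial\sigma-\frac12A\,\Delta W}{2\partial W}.\tag{14}
$$

By Eq. (8), the first term of this numerator is $-4\mu^2a^{-3}f\,\partial_Xu$. It cancels the leading part of the second term. Therefore $\mathcal D=0$ outside the tube, and inside it

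$$
a^2\mathcal D=\mu\bigl(f\,O(\varepsilon)+b\,O(\varepsilon^3)\bigr).\tag{15}
$$

The real one-form $\theta=2\operatorname{Re}(A\,d\zeta)$ satisfies

$$
d\theta=-4\operatorname{Im}\mathcal D\;dr\wedge dz,\qquad \operatorname{div}\theta=4\operatorname{Re}\mathcal D-|\nabla\sigma|^2 .\tag{16}
$$

It is closed outside the tube. Its period around the tube vanishes, because the reflection $z\to-z$ preserves $\theta$ and reverses the loop. We can thus define $\lambda$ on $x\ge1$ by $d\lambda=\theta$, up to a constant fixed in Section 3.3. All of Eqs. (2)–(5) then hold there with zero right-hand sides.

We extend $\lambda$ to $1/4\le x\le1$ by integrating $\theta$ radially inwards, and call the result $\tilde\lambda$. By Eq. (16),

$$
\theta-d\tilde\lambda=\beta_\vartheta\,d\vartheta,\qquad
\beta_\vartheta=4\int_x^1a^2\operatorname{Im}\mathcal D(s,\vartheta)\,s\,ds .
$$

Since $f$ is radial and nonincreasing, Eqs. (8) and (15) give $|\beta_\vartheta|+|\partial_\vartheta\beta_\vartheta|\le C\mu\varepsilon f(x)$.

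Let $\lambda_c$ be the value of $\lambda$ at $X=1$. In the tube we set $\lambda=\lambda_c+\chi_1(x)(\tilde\lambda-\lambda_c)$, where $\chi_1$ is a cutoff equal to $0$ for $x\le1/4$ and to $1$ for $x\ge1/2$. The resulting $\lambda$ is smooth. By Eq. (13),

$$
\lambda=\lambda_c+\mu\,O(\varepsilon)\qquad (x\le4).\tag{17}
$$

On $x\le1/2$ the profile $f$ is bounded below. So, throughout the tube, the form $\beta=\theta-d\lambda$ obeys

$$
a|\beta|+a^2|\operatorname{div}\beta|\le C\mu\varepsilon f .
$$

We now read off the matter. The left-hand sides of Eqs. (2), (4) and (5) are, respectively,

$$
4\mu^2a^{-2}b,\qquad 4\operatorname{Re}\mathcal D-\operatorname{div}\beta,\qquad 2\partial W(\partial\lambda-A).
$$

Each is bounded by $C\varepsilon\mu a^{-2}f$, while the left-hand side of Eq. (3) is $2\mu a^{-2}fW$. Hence $\rho>0$ for $x<1$, and

$$
|p_r|+|p_z|+|p_\phi|+|p_{rz}|\le C\varepsilon\rho\tag{18}
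$$

up to and including the surface of the tube.

### 3.3 Causal structure

Outside the tube $W$ is harmonic, so

$$
\lambda=\log|\nabla W|+\Lambda,\qquad \partial\Lambda=W(\partial\sigma)^2/\partial W .
$$

Thus $\Lambda$ is constant on the axis, and we choose this constant to be zero. Then $e^\lambda=B$ on the axis. Both functions are smooth and even in $r$, so $(B^2-e^{2\lambda})/r^2$ is smooth. The formula

$$
\gamma=e^{-2\sigma}\Bigl[e^{2\lambda}(dr^2+dz^2+r^2d\phi^2)+\frac{B^2-e^{2\lambda}}{r^2}\,(r^2d\phi)^2\Bigr]
$$

shows that $\gamma$ is smooth on $\mathbb R^3$.

The estimates of Section 3.1 give $|\nabla\Lambda|\le C\mu^2(1+|\zeta|)^{-3}$ for $d\ge1/4$, and $|\nabla\Lambda|\le C(\mu^2d^{-2}+\varepsilon^2)$ for $a\le d\le1/4$. Integrating from the axis and using Eq. (17), we find $|\lambda|\le C\varepsilon^2$ everywhere. The metric is therefore uniformly close to the Minkowski metric. In particular, the slices of constant $t$ are Cauchy surfaces and there is no horizon.

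Near infinity,

$$
W+i\tilde z=\zeta+4\mu^2\log\frac{\zeta-1}{\zeta+1}
$$

defines Weyl's canonical coordinates $(W,\tilde z)$. In these coordinates $\sigma$ is an ordinary axisymmetric harmonic function and $\Lambda$ is the second Weyl potential. Both have convergent multipole expansions. The flux of Eq. (10) gives the mass $M=\mu\int fW\,d^2X$. We have proved the following.

**Theorem 1.** *For all small $\varepsilon$, the metric constructed above is smooth, static, asymptotically flat, globally hyperbolic and horizonless on $\mathbb R^4$. It is vacuum outside the tube and satisfies Eq. (18) inside, so the dominant and strong energy conditions hold. Its Cartesian components differ from those of Minkowski space by at most $C\varepsilon^2$, and $M=2\pi\varepsilon^3(1+O(\varepsilon^4))$.*

As $\varepsilon\to0$, Eq. (10) shows that $\sigma/M$ tends, away from the ring, to the Bach–Weyl potential [17]

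$$
-\int_0^\infty J_0(\kappa)J_0(\kappa r)e^{-\kappa|z|}\,d\kappa .
$$

On each side of the equatorial plane this is a superposition of Bessel modes of the kind used in [8]. A singular ring whose near field is that of a straight line mass was considered by Thorne [18].

## 4 Circular and helical orbits

### 4.1 Light rings

By Eq. (12), with $V_c=e^{4\sigma_c}$,

$$
V=V_c\bigl[1+8\mu\bigl(u+O(\varepsilon)\bigr)\bigr]\qquad(x\le4).\tag{19}
$$

The function $u$ increases strictly with $x$ and has a nondegenerate minimum at $X=0$. Hence $V$ has a nondegenerate minimum inside the tube. Its value $V_{\min}$ is strictly below all values of $V$ on $1\le x\le3$.

On the line $z=0$, $r=1+d$, with $a\le d\le1/4$, Eq. (11) gives

$$
\partial_r\log V=\frac{8\mu}{d}-\frac{2}{1+d}+O(\varepsilon).
$$

This changes sign between $d=2\mu$ and $d=8\mu$. Since $V$ is even in $z$, there is a second light ring at $d=4\mu(1+O(\varepsilon))$, well outside the matter.

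### 4.2 Stable orbits in vacuum

Choose

$$
E^2=V_c\bigl[1+8\mu(\tfrac12+\log2)\bigr].
$$

On the vacuum annulus $3/2<x<3$, Eqs. (12), (17) and (19) show that $\mathsf J$ is a constant multiple of

$$
\bigl(F(x)+O(\varepsilon)\bigr)|dX|^2,\qquad F=\tfrac12+\log(2/x)>0 .
$$

For the limiting metric $F|dX|^2$, the circle $x=2$ is a geodesic, because $(x^2F)'=0$ there. Its length is $2\sqrt2\,\pi$. The Gaussian curvature along it is $(2x^2F^3)^{-1}=1$. Its linearized return map is therefore a rotation through $2\pi\sqrt2$.

This map does not have eigenvalue $1$. By the implicit function theorem, the circle persists for small $\varepsilon$ as a simple closed geodesic $\Gamma$ of $\mathsf J$. Its Floquet multipliers are $e^{\pm i\alpha(\varepsilon)}$, with $\alpha(\varepsilon)$ real and $\alpha(\varepsilon)\to2\pi\sqrt2$.

The coefficients and source of Eq. (10) depend continuously on $\varepsilon>0$. So do the metric on the annulus and the angle $\alpha$. If $\alpha/2\pi$ were rational on an interval $(0,\varepsilon_1)$, it would be constant there and hence equal to $\sqrt2$, a contradiction. This proves the following.

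**Theorem 2.** *For all small $\varepsilon$, the ring has a stable light ring inside the matter and a further light ring outside it. It also has linearly stable null geodesics that wind around the tube and stay in the vacuum region*

$$
\mathcal U=\{3/2<x<3\}\subset\mathbb R^3 .
$$

*There are arbitrarily small $\varepsilon$ for which their rotation number $\alpha/2\pi$ is irrational.*

## 5 Wave trapping and GW modes

From now on $\varepsilon$ is fixed, and constants may depend on it. The large parameter is the azimuthal number $m$, and $h=1/m$.

### 5.1 Scalar modes

The equation $\Box\psi=0$ has the form $\partial_t^2\psi+P\psi=0$, with $P$ self-adjoint on $L^2(e^{-\sigma}d\mathrm{vol}_\gamma)$. On functions proportional to $e^{im\phi}$,

$$
P=-e^{4\sigma-2\lambda}W^{-1}\nabla\cdot(W\nabla\,\cdot\,)+m^2V .
$$

We follow the potential-well method of [5,19]. Let $\psi$ be the normalized lowest Dirichlet eigenfunction on $x<3$, with eigenvalue $\omega_m^2$. The variational principle gives $\omega_m^2/m^2\to V_{\min}$. Put $\Phi=c_0\max(x-1,0)$. Multiplying the eigenvalue equation by $e^{2m\Phi}\psi$ and integrating, we get

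$$
\int\Bigl(|\nabla(e^{m\Phi}\psi)|^2+\bigl[e^{2\lambda-4\sigma}(m^2V-\omega_m^2)-m^2|\nabla\Phi|^2\bigr]e^{2m\Phi}\psi^2\Bigr)W\,dr\,dz=0 .
$$

For small $c_0>0$ and large $m$, the square bracket is at least $cm^2$ on $x>1$. On $x<1$ it is at least $-Cm^2$, and $\Phi=0$ there. Hence $\|\psi\|_{H^1(x>2)}\le Cme^{-c_0m}$. Cutting off between $x=2$ and $x=3$ produces normalized smooth functions $\psi_m$ with

$$
\|(P-\omega_m^2)\psi_m\|\le e^{-cm}.\tag{20}
$$

We now use the Tang–Zworski theorem [20], in the form of [21, Theorem 3]. It applies to self-adjoint elliptic operators whose coefficients are dilation analytic near infinity and tend to those of the Euclidean Laplacian. Suppose that normalized functions, supported in a fixed compact set, solve $(h^2P-z_h)\psi=0$ up to an error $e^{-c/h}$, with $z_h$ in a compact subset of $(0,\infty)$. Then, for any $c'<c$ and all small $h$, the operator $h^2P$ has a resonance within $e^{-c'/h}$ of $z_h$. The hypothesis at infinity holds here by the convergent expansions of Section 3.3.

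Equation (20) also controls the evolution. By the energy inequality, the exact solution with data $(\psi_m,-i\omega_m\psi_m)$ differs from $e^{-i\omega_mt}\psi_m$ by at most $Cte^{-cm}$ in energy norm. For $t\le e^{cm}$, its energy in $x<3$ is therefore at least a constant times $m^2$. The squared $H^2\times H^1$ norm of the data is at most $Cm^4$. Choosing $m=\lceil c^{-1}\log t\rceil$, we obtain the following.

**Theorem 3.** *For all large $m$ there is a scalar quasinormal frequency $\hat\omega_m$ with*

$$
\operatorname{Re}\hat\omega_m=m\bigl(\sqrt{V_{\min}}+o(1)\bigr),\qquad |\operatorname{Im}\hat\omega_m|\le e^{-cm}.
$$

*For every large $t$ there are nonzero smooth data supported in $x<3$ whose energy in that region at time $t$ is at least $c(\log t)^{-2}\|(\psi,\partial_t\psi)(0)\|^2_{H^2\times H^1}$.*

This is the same rate as in the general logarithmic upper bound of [22].

### 5.2 Gravitational modes

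The scalar modes above overlap the matter, so their gravitational analogue would depend on how the matter responds. We avoid this by working on the vacuum orbit $\Gamma$. We fix $\varepsilon$ with $\alpha/2\pi$ irrational and seek purely spatial metric perturbations

$$
e^{-i\omega t}k,\qquad \mathcal L_{\partial_\phi}k=imk,\qquad \omega=mE+\tau ,
$$

with $\tau$ real and bounded. We use Gaussian beams on a stable periodic orbit [23] and the block diagonalization of matrix wave operators [24]. The additional tasks are to treat resonances between the two polarizations, to recover the constraints and to exclude pure gauge.

**Step 1: reduction to two polarizations.** On a vacuum background the linearized Einstein operator $\delta G$ is formally symmetric. Let $Q$ map the six orthonormal components of $k$ to the six spatial components of $2h^2\delta G$, with the factor $e^{-i\omega t+im\phi}$ removed. This is a formally symmetric differential operator in $(r,z)$, for a positive definite inner product.

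Let $p$ be the spatial covector, whose $\phi$ component is $1$. Put $\Omega=e^{-\sigma}h\omega$ and $\xi^2=|p|^2-\Omega^2$. The semiclassical principal symbol of $Q$ is

$$
k\mapsto\xi^2k-p\otimes kp-kp\otimes p+(\operatorname{tr}k)\,p\otimes p+\bigl(k(p,p)-\xi^2\operatorname{tr}k\bigr)\gamma .
$$

With $\hat p=p/|p|$, it splits into three orthogonal blocks of size two:

- On transverse traceless tensors it is multiplication by $\xi^2$.
- On symmetric products of $\hat p$ with a transverse covector it is multiplication by $-\Omega^2$.
- In the basis $(\gamma-\hat p\otimes\hat p)/\sqrt2$, $\hat p\otimes\hat p$ it is $\begin{pmatrix}-\xi^2&\sqrt2\,\Omega^2\\ \sqrt2\,\Omega^2&0\end{pmatrix}$.

The last two blocks are invertible, since $\Omega\neq0$.

Take Fermi coordinates $(s,y)$ of $\mathsf J$ about $\Gamma$. Here $s$ is arc length, with period $\ell$, and we write $K(s)$ for the curvature along $\Gamma$. Multiplying $Q$ on the left and right by positive functions, we make it symmetric for $ds\,dy$ and replace $\xi^2$ by

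$$
\bigl(1+Ky^2+O(y^3)\bigr)p_s^2+p_y^2-1-2h\tau T+O(h^2),\qquad T=\frac{E}{E^2-V}>0 .\tag{21}
$$

The orbit in phase space is $y=p_y=0$, $p_s=1$.

We write the components of $k$ as $e^{is/h}$ times an amplitude depending on $s$ and $Y=h^{-1/2}y$. On amplitudes, $p_s$ acts as $1-ih\partial_s$ and $p_y$ acts as $-ih^{1/2}\partial_Y$. We expand every symbol in its Taylor series at the orbit and use Weyl quantization [25]. Each operator becomes a formal series in $h^{1/2}$, whose terms are differential operators with coefficients periodic in $s$ and polynomial in $Y$.

Near the orbit, choose a smooth unitary matrix symbol $U$ whose first two columns span the transverse traceless tensors. It can be taken periodic, because complex vector bundles over a circle are trivial. Write $U^*QU$ in blocks of sizes $2$ and $4$. By the Weyl calculus:

- The symbol of $Q_{11}$ is Eq. (21) times the identity, plus $h\mathcal R+O(h^2)$, with $\mathcal R$ Hermitian and independent of $\tau$.
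- The blocks $Q_{12}$ and $Q_{21}$ are of order $h$.
- The block $Q_{22}$ has an invertible leading term, and hence a formal inverse.

Taking $k=e^{is/h}U(\mathbf a,-Q_{22}^{-1}Q_{21}\mathbf a)$ reduces $Qk=0$ to $\mathsf L\mathbf a=0$, where

$$
\mathsf L=h^{-1}\bigl(Q_{11}-Q_{12}Q_{22}^{-1}Q_{21}\bigr)=\sum_{n\ge0}h^{n/2}\mathsf L_n .
$$

We set $\tau=\tau_0+h^{1/2}\tau_1$. All the $\mathsf L_n$ are formally symmetric and polynomial in $\tau_0,\tau_1$. With $\mathcal R$ and $T$ evaluated on the orbit,

$$
\mathsf L_0=-2i\partial_s-\partial_Y^2+KY^2+\mathcal R-2\tau_0T,\qquad \mathsf L_1=\mathsf L_1|_{\tau_1=0}-2\tau_1T .\tag{22}
$$

**Step 2: the leading operator.** The Jacobi equation $y''+Ky=0$ has a complex Floquet solution with $\operatorname{Im}(\bar yy')=1$. Its modulus $w$ is periodic and satisfies $w''+Kw=w^{-3}$. Up to sign and multiples of $2\pi$, which do not affect irrationality, $\alpha=\int_0^\ell w^{-2}ds$.

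Let $\varphi_n$ be the normalized Hermite functions. Then

$$
G_n=w^{-1/2}\exp\Bigl(\frac{iw'Y^2}{2w}-i\bigl(n+\tfrac12\bigr)\int_0^sw^{-2}\Bigr)\varphi_n(Y/w)
$$

solves $(-2i\partial_s-\partial_Y^2+KY^2)G_n=0$ and has multiplier $e^{-i(n+1/2)\alpha}$ over one period.

The polarization equation $(-2i\partial_s+\mathcal R)\mathbf e=0$ is unitary. It therefore has orthonormal solutions $\mathbf e_\pm$ with multipliers $e^{i\nu_\pm}$. The functions

$$
\mathbf b_{n\pm}=G_n\,\mathbf e_\pm\exp\Bigl(i\tau_0\int_0^sT\Bigr)
$$

are annihilated by $\mathsf L_0$ and are orthonormal in $Y$ for each $s$.

The tensor $k$ is single valued when $\mathbf a(s+\ell,Y)=e^{-im\ell}\mathbf a(s,Y)$. For each $m$ we choose $\tau_0\in[0,2\pi/\int_0^\ell T)$ so that $\mathbf b_{0+}$ has this property.

Let $\mathcal F$ be the space of finite sums $\sum c_{n\pm}(s)\mathbf b_{n\pm}$, with smooth coefficients, that have the same property. The condition on the coefficients is

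$$
c_{n\pm}(s+\ell)=e^{i(n\alpha+\nu_+-\nu_\pm)}c_{n\pm}(s).\tag{23}
$$

The elements of $\mathcal F$ are polynomials in $Y$ times one fixed Gaussian, so every $\mathsf L_n$ preserves $\mathcal F$. The operator $\mathsf L_0$ acts on each coefficient as $-2i\partial_s$.

Since $\alpha/2\pi$ is irrational, the multiplier in Eq. (23) equals $1$ for the index $(0,+)$ and for at most one other index. Thus $\mathcal K=\ker\mathsf L_0$ has dimension one or two. Let $\Pi$ be the orthogonal projection onto $\mathcal K$ in $L^2([0,\ell]\times\mathbb R)$.

The operator $\partial_s$ is bijective on smooth functions with multiplier different from $1$, and on periodic functions of mean zero. So $\mathsf L_0$ is bijective on $(1-\Pi)\mathcal F$. All sums are finite, so no small-divisor estimate is needed. In terms of the coefficients $c_{n\pm}$, the operators depend on $m$ only through the bounded number $\tau_0$. The estimates below are therefore uniform in $m$.

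**Step 3: higher orders.** For $\mathbf a_0\in\mathcal K$ and $n\ge1$, define

$$
\mathbf a_n=-\mathsf L_0^{-1}(1-\Pi)\sum_{n'=1}^n\mathsf L_{n'}\mathbf a_{n-n'},\qquad
H_n\mathbf a_0=\Pi\sum_{n'=1}^n\mathsf L_{n'}\mathbf a_{n-n'} .
$$

The series $\mathbf a=\sum h^{n/2}\mathbf a_n$ satisfies $\mathsf L\mathbf a=\sum_{n\ge1} h^{n/2}H_n\mathbf a_0$. If $\mathbf a'$ is a second such series, its corrections are orthogonal to $\mathcal K$, so

$$
\langle\mathsf L\mathbf a,\mathbf a'\rangle=\sum_{n\ge1} h^{n/2}\langle H_n\mathbf a_0,\mathbf a_0'\rangle .
$$

The symmetry of $\mathsf L$ shows that every $H_n$ is a Hermitian matrix.

Fix a truncation order $n_0$. By Eq. (22), for bounded $\tau_1$,

$$
\sum_{n=1}^{n_0}h^{(n-1)/2}H_n=H_1|_{\tau_1=0}-2\tau_1\Pi T\Pi+O(h^{1/2}).
$$

Now $\Pi T\Pi$ is positive definite on $\mathcal K$. For a large fixed $C_1$ and small $h$, the matrix above is positive definite at $\tau_1=-C_1$ and negative definite at $\tau_1=C_1$. Its least eigenvalue therefore vanishes at some real $\tau_1$ in between. We choose this $\tau_1$, and take $\mathbf a_0$ to be a unit null vector.

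We truncate the series for $k$ at order $n_0$ and multiply by a fixed cutoff in $y$ that equals $1$ near $\Gamma$. The cutoff causes an exponentially small error. Let $k_m$ be the result, normalized in $L^2$, and let $\omega_m$ be its frequency.

Use the norms $\|\cdot\|_l=\sum_{n\le l}m^{-n}\|D^n\cdot\|_{L^2}$, where $D$ is the connection of $\gamma$. Given $N$, take $n_0$ large. Taylor's formula for the coefficients of $Q$ then shows that $\mathcal E=\delta G[e^{-i\omega_mt}k_m]$ satisfies, for every $l$,

$$
\|k_m\|_l\le C_l,\qquad \|\mathcal E\|_l\le C_lm^2,\qquad \|\mathcal E_{ij}\|_l\le C_lm^{-N}.\tag{24}
$$

The leading amplitude is transverse and the first correction is of order $h^{1/2}$. Hence also

$$
\|\operatorname{div}k_m\|_{L^2}\le Cm^{1/2}.\tag{25}
$$

**Step 4: the constraints.** In vacuum, the linearized Bianchi identity gives $\nabla^\alpha\mathcal E_{\alpha\beta}=0$ exactly. Let $\mathcal E_0$ and $\mathcal E_i$ be the energy and momentum components of $\mathcal E$. The identity reads

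$$
\partial_t\mathcal E_0=-e^{-\sigma}D^i(e^{2\sigma}\mathcal E_i),\qquad
\partial_t\mathcal E_i=-D^j(e^\sigma\mathcal E_{ij})-\mathcal E_0D_ie^\sigma .\tag{26}
$$

Eliminating $\mathcal E_i$ and using $\omega_m\ge cm$, we get

$$
\|\mathcal E_0\|_l\le C_l\|\mathcal E_{ij}\|_{l+2}+C_lm^{-1}\|\mathcal E_0\|_{l+1}.
$$

Iterating $N+2$ times and using Eq. (24) gives $\|\mathcal E_0\|_l\le C_lm^{-N}$. The second equation in (26) then gives the same bound for $\mathcal E_i$.

**Step 5: gauge.** The static slices are totally geodesic. Any linearized coordinate change therefore alters the spatial perturbation by $\mathcal L_\xi\gamma$, for some spatial vector field $\xi$. The seminorm

$$
[k]=\inf_\xi\|k+\mathcal L_\xi\gamma\|_{L^2(\mathcal U)}
$$

is thus gauge invariant. To compute $[k_m]$, it suffices by orthogonality to consider $\xi$ of azimuthal number $m$. For such $\xi$, Korn's inequality on $\mathcal U$ gives

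$$
m\|\xi\|\le C\|\xi\|_{H^1}\le C\bigl(\|\mathcal L_\xi\gamma\|+\|\xi\|\bigr).
$$

So $\|\xi\|\le Cm^{-1}\|\mathcal L_\xi\gamma\|$ for large $m$. By Eq. (25),

$$
|\langle k_m,\mathcal L_\xi\gamma\rangle|=2|\langle\operatorname{div}k_m,\xi\rangle|\le Cm^{-1/2}\|\mathcal L_\xi\gamma\| .
$$

Hence $[k_m]^2\ge1-C/m$. We have proved our main result.

**Theorem 4.** *Let $\varepsilon$ be as in Theorem 2, with $\alpha/2\pi$ irrational. For every $N$ and all large $m$, there are a real frequency $\omega_m=mE+O(1)$ and a smooth symmetric spatial tensor $k_m$ of azimuthal number $m$, compactly supported in the vacuum region $\mathcal U$, such that $\|k_m\|_{L^2}=1$ and $[k_m]\to1$. For every $l$,*

$$
\|k_m\|_{H^l}\le C_lm^l,\qquad \bigl\|\delta G[e^{-i\omega_mt}k_m]\bigr\|_{H^l}\le C_{l,N}\,m^{l-N},
$$

*where the last bound holds for all ten components.*

The proof used only the vacuum equations near $\Gamma$ and the irrationality of $\alpha/2\pi$. It applies to any Weyl background whose Jacobi metric has such a simple closed geodesic in vacuum.

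### 5.3 Implications for the evolution

Consider any matter model for which the ring is a static solution and whose linearized equations have the usual ADM form. By this we mean that they are first order in $t$, have $t$-independent coefficients, and contain no time derivatives of the lapse and shift perturbations. They must also reduce to the vacuum equations for perturbations supported in $\mathcal U$ that leave the matter undisturbed.

Write $\Psi=(k,\pi)$ for the perturbations of the spatial metric and of its momentum. We call $\Psi$ *admissible* if it is smooth, compactly supported in $\mathcal U$, and satisfies the linearized constraints

$$
\delta\mathrm{Scal}[k]=0,\qquad \operatorname{div}\pi=0 .
$$

With lapse and shift unperturbed, the vacuum evolution is $\partial_t\Psi=\mathcal A\Psi$. The differential operator $\mathcal A$ preserves admissibility.

We first make the quasimodes satisfy the constraints exactly. The adjoints of the two constraint operators are

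$$
\eta\mapsto D^2\eta-(\operatorname{tr}D^2\eta)\gamma-\eta\operatorname{Ric}_\gamma\quad(\eta\text{ a function}),\qquad
\eta\mapsto-\tfrac12\mathcal L_\eta\gamma\quad(\eta\text{ a vector field}).
$$

Call either one $\mathcal T$. In both cases $D^2\eta$ is a linear combination of $\eta$, $\mathcal T\eta$ and $D\mathcal T\eta$. This follows in the first case by taking the trace, and in the second from the usual identity for second derivatives of a Killing field, with $\mathcal L_\eta\gamma$ retained.

If $\eta$ has azimuthal number $m$, then

$$
im\,(\eta,D\eta)=\mathcal L_{\partial_\phi}(\eta,D\eta)=\mathcal M\,(\eta,D\eta)+\text{terms linear in }\mathcal T\eta\text{ and }D\mathcal T\eta ,
$$

where $\mathcal M$ is a smooth axisymmetric matrix independent of $m$. For large $m$ we can invert $im-\mathcal M$. So $\mathcal T$ has a differential left inverse on this mode, with coefficients bounded uniformly in $m$ together with all their derivatives. Its adjoint is a right inverse of the constraint operator and does not enlarge supports.

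Apply these right inverses to the constraint errors of Theorem 4, with the order there taken large enough. For any prescribed $l$ and $N'$, we obtain admissible data $\Psi_m$ whose metric part differs from $k_m$ by $o(1)$ in $L^2$, and such that

$$
\|\Psi_m\|_{H^l}\le Cm^{l+1},\qquad \Xi_m:=(\mathcal A+i\omega_m)\Psi_m,\qquad \|\Xi_m\|_{H^l}\le m^{-N'} .
$$

The error $\Xi_m$ is itself admissible.

Suppose now that all admissible data, with the matter initially undisturbed, have smooth evolutions, and that all these evolutions satisfy

$$
[k(t)]\le C(1+t)^\kappa\|\Psi(0)\|_{H^l}\tag{27}
$$

for some real $\kappa$ and some $l$. Let $\mathcal S_m(t)$ be an evolution of $\Xi_m$, including its lapse, shift and matter components. Differentiation shows that

$$
e^{-i\omega_mt}\Psi_m+\int_0^te^{-i\omega_mt'}\mathcal S_m(t-t')\,dt'
$$

is an exact solution with data $\Psi_m$. Applying Eq. (27) to $\mathcal S_m$, we find that its metric part obeys

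$$
[k(t)]\ge1-o(1)-C(1+t)^{1+\max(\kappa,0)}m^{-N'} .
$$

Given $N$, take $N'>N(1+\max(\kappa,0))$. Then $[k(t)]\ge1/2$ for $0\le t\le m^N$ and all large $m$. Applying Eq. (27) to this solution at $t=m^N$ gives $1/2\le Cm^{\kappa N+l+1}$. If $\kappa<0$, this fails once $N>(l+1)/|\kappa|$ and $m$ is large.

**Theorem 5.** *On the backgrounds of Theorem 4, and for every matter model of the form described above, the estimate (27) cannot hold with $\kappa<0$ for any $l$. If it holds with some $\kappa\ge0$, then for every $N$ and all large $m$ there is an exact linearized solution, with admissible data of $H^l$ norm $O(m^{l+1})$, for which $[k(t)]\ge1/2$ throughout $0\le t\le m^N$.*

## 6 Final remarks

We have obtained the wave trapping sought in [8] on a globally regular, asymptotically flat Weyl background with positive energy density and small stresses. The trapping is proved both for the scalar equation and for the full linearized Einstein equations. The compactness and redshift needed are arbitrarily small. Hence no positive lower bound on compactness for light rings, of the kind known for spherical stars, extends to axisymmetric bodies under the dominant and strong energy conditions. The absence of stable light rings in vacuum also does not prevent vacuum from holding gravitational waves.

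The results have definite limits. The potential is small, but its gradient near the tube is large, of order $\varepsilon^{-1}$ in units of the ring radius. The stresses are read off from Einstein's equations, and we neither derive them from an equation of state nor prove that the ring is stable. For scalar waves we obtain true quasinormal modes and the logarithmic rate. For gravitational waves we obtain quasimodes of every order and exclude all polynomial rates, but we do not prove the corresponding statements about poles or logarithmic decay. Finally, the trapped modes have large azimuthal number, and we make no claim about their detectability.
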